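\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ostar}{\mathcal{O}^*}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\dist}{\mathrm{Dist}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\alg}{\textnormal{\textbf{FlipDist}}}
\newcommand{\algp}{\textnormal{\textbf{FlipDist-P}}}
\newcommand{\algb}{\textnormal{\textbf{FlipDist-B}}}
\renewcommand{\figurename}{Fig.}

\title{An $\Ostar(7.08^{k-n})$ Time FPT Algorithm for Convex Flip Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two triangulations of a convex polygon are related by a \emph{flip} if they differ in exactly one diagonal. The {\sc Convex Flip Distance} problem asks whether two given triangulations are at most $k$ flips apart. It is NP-complete, and the fastest known FPT algorithm, due to Li and Xia, takes time $\Oh(3.82^k)$. Let $n$ be the number of diagonals of the first triangulation that are missing from the second, so that $n$ flips are necessary and $2n$ are sufficient. We give an algorithm that runs in time $\Ostar(7.08^{k-n})$ and uses polynomial space. Thus the problem is fixed-parameter tractable in the smaller parameter $k-n$, with a single-exponential dependence. In terms of $k$, we obtain time $\Ostar(2.66^k)$ with polynomial space and time $\Ostar(2.26^k)$ with exponential space.

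\medskip\noindent\textbf{Keywords:} Flip distance, Rotation distance, Triangulations, Exact algorithms, Parameterization above a lower bound
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\Pol$ be a convex polygon. A \emph{triangulation} $\T$ of $\Pol$ consists of the sides of $\Pol$ and a maximal set of pairwise non-crossing \emph{diagonals}. Each diagonal of $\T$ lies in two triangles, which together form a quadrilateral. To \emph{flip} the diagonal is to replace it by the other diagonal of this quadrilateral. The \emph{flip distance} $\dist(\T,\T')$ is the least number of flips that turn $\T$ into $\T'$. We study the following problem.

\medskip
\noindent{\sc Convex Flip Distance}\\
\textbf{Given:} Triangulations $\T_{init}$ and $\T_{final}$ of a convex polygon, and $k\in\mathbb N$.\\
\textbf{Parameter:} $k$, or $k-n$, where $n=|\T_{init}\setminus\T_{final}|$.\\
\textbf{Question:} Is $\dist(\T_{init},\T_{final})\le k$?
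\medskip

Taking dual trees turns triangulations into binary trees and flips into rotations. The problem is therefore the same as the \emph{rotation distance} problem, which Culik and Wood~\cite{cw} raised in 1982. The largest possible distance was determined by Sleator, Tarjan, and Thurston~\cite{stt} for large polygons, and by Pournin~\cite{pournin} for all polygons with more than $12$ vertices. The complexity of computing the distance remained open until 2026, when Dorfer~\cite{dorfer} proved that {\sc Convex Flip Distance} is NP-complete. Hardness had been shown earlier for triangulations of point sets~\cite{lp,pilz} and of simple polygons~\cite{amp}.

The first FPT algorithms were based on kernels. In 2009, Cleary and St.~John~\cite{cs} gave a kernel of size $5k$. Lucas~\cite{lucas} reduced the size to $2k$ and obtained time $\Ostar(k^k)$, where $\Ostar$ hides polynomial factors. Bosch-Calvo and Kelk~\cite{bk} later reduced the kernel further.

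Single-exponential algorithms came from the dependency relation among the flips of a solution. Kanj, Sedgwick, and Xia~\cite{ksx} introduced this relation for the more general problem on point sets. Feng, Li, Meng, and Wang~\cite{flmw} lowered the base of their running time to $32$. For convex polygons, Li and Xia~\cite{lx} reached time $\Oh(3.82^k)$ with polynomial space, which is the best bound known to us (see also the account in~\cite{dorfer}). Their search tree has at most $F_{n+1}\cdot 9^{k-n}$ leaves, where $F_{n+1}$ is a Fibonacci number. Its size is thus exponential in $n$ even when $k$ exceeds the obvious lower bound $n$ by very little.

\section{Results}

We present an algorithm for {\sc Convex Flip Distance} that runs in time
\[
\Ostar\big((99/14)^{k-n}\big)\subseteq\Ostar\big(7.08^{k-n}\big)
\]
and uses polynomial space (Theorem~\ref{thm:main}). Compared with~\cite{lx}, the factor exponential in $n$ disappears and the base $9$ decreases. To our knowledge, the problem was not previously known to be FPT in $k-n$. This is a parameterization above a guaranteed value in the sense of Mahajan and Raman~\cite{mr}. For example, the problem is solvable in polynomial time when $k-n=\Oh(\log n)$.

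Every instance with $k\ge 2n$ is a yes-instance, so we may assume that $k-n\le k/2$. The same algorithm therefore runs in time $\Ostar(2.66^k)$. With exponential space, the time drops to $\Ostar(2.26^k)$ (Theorem~\ref{thm:k}).

Our algorithm is closest to that of Li and Xia~\cite{lx}. From it we take the idea that each new triangle offers a short list of candidates for the next flip. We add a decomposition of the planar graph $\T_{init}\cup\T_{final}$ along its separating triangles, special rules for its vertices of degree four, and a theorem of Pournin and Wang~\cite{pw} that rules out many candidates. The rules for vertices of degree four rest on the deletion technique of Pournin~\cite{pournin}. The analysis uses weights in the manner of measure and conquer~\cite{fgk}. Its main point is that a \emph{credit} placed on each vertex of degree at least five cancels the cost of finding the first flips.

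\section{Preliminaries}\label{sec:prelim}

\subsection{Flips, triangulations, and flip distance}

We regard a triangulation as a set of edges. A \emph{path} $F$ is a sequence of triangulations in which consecutive members are related by a flip. Let $G(F)$ be the union of these triangulations. We say that $F$ \emph{uses} the edges of $G(F)$.

\begin{lemma}[\cite{stt}; see~{\cite[Section~2]{pournin}}]\label{lem:stt}
(a) If a flip in $\T$ creates a diagonal that is used by some shortest path from $\T$ to $\T'$, then some shortest path from $\T$ to $\T'$ begins with this flip. (b) A diagonal that is removed along a shortest path does not reappear on that path.
\end{lemma}

Let $A$ be a set of consecutive vertices of the polygon that omits at least two vertices, and let $a\in A$. To \emph{contract $A$ into $a$} is to replace every vertex of $A$ by $a$ and to discard loops and repeated edges. The next lemma is proven in~\cite[Section~2]{pournin} for $|A|=2$, and the general case follows by iteration.

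\begin{lemma}[\cite{pournin}]\label{lem:contract}
Contraction maps triangulations to triangulations of the smaller polygon. A flip is mapped to a flip if its quadrilateral has at most one vertex in $A$. Otherwise the triangulations before and after the flip have the same image.
\end{lemma}

\begin{lemma}[{\cite[Theorem~1.1]{pw}}]\label{lem:pw}
If a shortest path uses all three edges of a triangle, then some triangulation on this path contains the triangle.
\end{lemma}

We need Lemma~\ref{lem:pw} only through the following consequence.

\begin{lemma}\label{lem:k5}
If $F$ is a shortest path, then $G(F)$ has no $K_5$ as a subgraph.
\end{lemma}
\begin{proof}
Suppose that five vertices are pairwise adjacent in $G(F)$, and consider the five diagonals of the pentagon that they span. By Lemma~\ref{lem:stt}(b), each of them is present during an interval of time. If two of them cross, their intervals are disjoint. Otherwise they share an endpoint, and their intervals meet by Lemma~\ref{lem:pw}. The intersection graph of the five intervals is then a chordless $5$-cycle, which is impossible.
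\end{proof}

By Lemma~\ref{lem:stt}(b), we may cut the polygon along all common diagonals and solve the parts separately. From now on, a \emph{pair} $I=(\T,\T')$ consists of two triangulations, with no common diagonal, of a polygon with at least four vertices. We call the diagonals of $\T$ \emph{initial} and those of $\T'$ \emph{final}. We write $n(I)$ for the number of initial diagonals and $\dist(I)$ for $\dist(\T,\T')$. The \emph{excess} of $I$ is
\[
\ex(I)=\dist(I)-n(I).
\]
By Lemma~\ref{lem:stt}(b), every shortest path of $I$ uses exactly $\ex(I)$ diagonals outside $\T\cup\T'$. We call them its \emph{extra} diagonals. Both triangulations can be turned into the fan at a fixed vertex by at most $n(I)$ flips, so $0\le\ex(I)\le n(I)$.

\subsection{Separating triangles}

Drawing $\T$ inside the polygon and $\T'$ outside gives a simple triangulation $S(I)$ of the sphere, as in~\cite{stt}. Its faces are the triangles of $\T$, which we call \emph{initial}, and the triangles of $\T'$, which we call \emph{final}. An edge is an initial diagonal exactly when both of its faces are initial, and likewise for final diagonals. Degrees and neighbors always refer to $S(I)$. If an edge $e$ has the faces $e\cup\{s\}$ and $e\cup\{t\}$, we write $e^*=st$. A \emph{separating triangle} is a $3$-cycle of $S(I)$ that is not a face.

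\begin{definition}
A pair $I$ is \emph{trivial} if $n(I)=1$, so that $S(I)=K_4$ and $\ex(I)=0$. It is \emph{prime} if it is not trivial and has no separating triangle. A vertex of a prime pair is \emph{light} if it has degree $4$, and \emph{heavy} if it has larger degree. An edge is \emph{heavy} if both of its endpoints are.
\end{definition}

Let $I$ be prime. Since every $3$-cycle is a face, $S(I)$ contains no $K_4$. Hence every vertex is light or heavy, and $e^*$ is a non-edge for every edge $e$. If the three vertices of a face are light, then their three other neighbors form a $3$-cycle, so $S(I)$ is the octahedron.

Shortest paths are cut along triangles in~\cite{pw}, and the analogue of the next lemma for minimal fillings of a sphere by tetrahedra appears in~\cite{dew}. We prove the form that we need.

\begin{lemma}\label{lem:split}
Let $\sigma$ be a separating triangle of $I$. There are pairs $I_1$ and $I_2$ such that $S(I_1)$ and $S(I_2)$ are the two parts into which $\sigma$ cuts $S(I)$, and the following hold.
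\begin{enumerate}[(a),nosep]
\item The triangle $\sigma$ is a final face of $I_1$ and an initial face of $I_2$. All other faces keep their types. Every initial diagonal of $I_1$ or $I_2$ is an initial diagonal of $I$.
\item A shortest path of $I_1$ followed by a shortest path of $I_2$ is a shortest path of $I$, and $\ex(I)=\ex(I_1)+\ex(I_2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\sigma$ is not a face, its edges include an initial and a final diagonal. Let $\Pol_1$ consist of $\sigma$ and the parts of the polygon beyond its final diagonals. Let $\Pol_2$ consist of $\sigma$ and the parts beyond its initial diagonals. Let $\mathcal M$ be the triangulation that contains $\sigma$, agrees with $\T'$ on the rest of $\Pol_1$, and agrees with $\T$ on the rest of $\Pol_2$. Let $I_1$ be the restriction of $(\T,\mathcal M)$ to $\Pol_1$, and let $I_2$ be the restriction of $(\mathcal M,\T')$ to $\Pol_2$. These pairs divide the faces of $S(I)$ between them, and they satisfy (a). Also $n(I)=n(I_1)+n(I_2)$, and passing through $\mathcal M$ shows that $\dist(I)\le\dist(I_1)+\dist(I_2)$.

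For the reverse inequality, we may assume by symmetry that $\sigma=abd$ has exactly one initial diagonal, $ab$. Let $A$ be the set of vertices strictly on the same side of $ab$ as $d$, and let $B$ be the set of those strictly on the other side. Contracting $B\cup\{a\}$ into $a$ maps $I$ to $I_1$. Contracting $A$ into $d$ maps $I$ to $I_2$. A flip that survives the first contraction has at least three vertices in $A\cup\{b\}$. It thus has at least two in $A$ and does not survive the second. By Lemma~\ref{lem:contract}, $\dist(I_1)+\dist(I_2)\le\dist(I)$.
\end{proof}

A \emph{step} on a prime pair $I$ flips one diagonal $e$, either in $\T$ or in $\T'$, and so \emph{creates} $e^*$. Since $e^*$ is a non-edge, the result is again a pair $\hat I$. The step is \emph{good} if $\dist(\hat I)=\dist(I)-1$. By Lemma~\ref{lem:stt}(a), a step is good if and only if some shortest path of $I$ uses $e^*$.

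We keep the following notation for a step throughout the paper. Let $e^*=st$, and let $y_1,\dots,y_m$ be the common neighbors of $s$ and $t$. We number them in their order around $s$ in $S(\hat I)$, so that $e=y_1y_m$. The paths $sy_it$ divide the part of $S(I)$ outside the two faces at $e$ into regions $Q_1,\dots,Q_{m-1}$, where $Q_i$ is bounded by the cycle $sy_ity_{i+1}$.

A $3$-cycle of $S(\hat I)$ that avoids $st$ was a face of $S(I)$ and is still a face. So the separating triangles of $\hat I$ are exactly the triangles $sty_i$ with $1<i<m$. Splitting along all of them gives pairs $J_1,\dots,J_{m-1}$, which we call the \emph{lunes} of the step. The sphere $S(J_i)$ consists of $Q_i$, the edge $st$, and the two \emph{new faces} $sty_i$ and $sty_{i+1}$. If $Q_i$ has an interior vertex, then $J_i$ is prime. Otherwise $J_i$ is trivial and the only edge inside $Q_i$ is $y_iy_{i+1}$.

\begin{lemma}\label{lem:lunes}
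Every step on a prime pair $I$ has the following properties.
\begin{enumerate}[(a),nosep]
\item $\ex(I)\le 1+\sum_i\ex(J_i)$, with equality if the step is good.
\item If the step is good and $F'$ is a shortest path of a lune, then $I$ has a shortest path $F$ with $G(F)\supseteq G(F')+st$, and the extra diagonals of $F'$ are extra diagonals of $F$.
\item The vertex $y_i$ is heavy in $I$ if and only if it belongs to a prime lune.
\item No vertex has a larger degree in a lune than in $I$, except that $s$ and $t$ gain one neighbor when $m=2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from Lemma~\ref{lem:split}. For (b), combine $F'$ with shortest paths of the other lunes and with the step. An extra diagonal of $F'$ is a non-edge of $S(\hat I)$, and it differs from $e$ by Lemma~\ref{lem:stt}(b). So it is a non-edge of $S(I)$.

Since $s$ and $t$ are not adjacent in $S(I)$, the vertex $y_i$ has at least one edge on each side of the path $sy_it$. It has exactly one on a side occupied by a trivial lune or by the two faces at $e$. It has at least two on a side occupied by a prime lune, because its degree there is at least $4$. This proves (c), and it proves (d) for $y_i$. Interior vertices of the regions keep their degrees. In a lune, $s$ gains the neighbor $t$ but loses at least $m-2$ of the $y_i$, and likewise for $t$.
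\end{proof}

We call a prime pair \emph{terminal} if some step on it has only trivial lunes. In that case all vertices other than $s$ and $t$ are light. Every prime pair has a good step, so Lemma~\ref{lem:lunes}(a) shows that a terminal pair has excess exactly $1$. The octahedron is terminal.

\subsection{Vertices of degree four}

Let $v$ be a light vertex of a prime pair, and let $u$ and $w$ be its neighbors along the polygon. The four neighbors of $v$ form a chordless cycle. We call the two missing chords the \emph{axes} of $v$. For every edge $e$ at $v$, the non-edge $e^*$ is an axis.

We say that $v$ is \emph{pure} if its two diagonals are both initial or both final, and \emph{mixed} otherwise. If $v$ is mixed, with initial diagonal $va$ and final diagonal $vb$, then $uw$ is its \emph{short axis} and $ab$ is its \emph{long axis}. The fans in Dorfer's reduction~\cite{dorfer} consist of mixed vertices. The counting in the next proof is from~\cite[Section~2]{pournin}.

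\begin{lemma}\label{lem:pure}
If $v$ is pure, then one of the two steps that flip a diagonal at $v$ is good.
\end{lemma}
\begin{proof}
By symmetry, assume that $\T$ has the triangles $uva$, $avb$, $bvw$, and that $\T'$ has the triangle $uvw$. Fix a shortest path. Suppose that only one flip changes the triangle on $uv$ and only one changes the triangle on $vw$. Their quadrilaterals are $\{u,v,a,w\}$ and $\{v,w,b,u\}$, respectively. The first contains $vw$, so the two flips coincide and $a=b$, a contradiction.

Hence one of the two sides, say $vw$, lies on the quadrilaterals of at least two flips. By Lemma~\ref{lem:contract}, contracting $\{v,w\}$ into $w$ lowers the distance by at least $2$. Flipping $vb$ and then $va$ turns $\T$ into its contraction together with the triangle $uvw$. So these two flips begin a shortest path.
\end{proof}

\begin{lemma}\label{lem:mixed}
Let $v$ be a mixed vertex of a prime pair $I$.
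\begin{enumerate}[(a),nosep]
\item No diagonal joins $v$ to another mixed vertex.
\item If no shortest path uses the short axis of $v$, then every shortest path uses its long axis, and no good step creates a diagonal at $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If a diagonal joins two mixed vertices, then all four edges of its quadrilateral are sides of the polygon, and $I$ is trivial.

(b) Contracting $v$ into $u$ or into $w$ gives the same two triangulations. Let $d$ be their distance. Flip $va$, perform $d$ flips beyond $uw$, and then flip $uw$ to $vb$. This is a path of length $d+2$ that uses $uw$, so $\dist(I)\le d+1$. By Lemma~\ref{lem:contract}, on every shortest path each of $uv$ and $vw$ lies on the quadrilateral of at most one flip. The third vertex of the triangle on each of these sides must change from $a$ to $b$. The two quadrilaterals are therefore $\{u,v,a,b\}$ and $\{v,w,a,b\}$, and the path uses $ab$.

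The quadrilateral of a step that creates a diagonal at $v$ contains a face at $v$, and hence contains $uv$ or $vw$. If the step is good, its quadrilateral is one of the two above. But the only non-edge in either of them is $ab$, which is not a diagonal at $v$.
\end{proof}

\subsection{Parameterized complexity}

A problem is \emph{fixed-parameter tractable} (FPT) in a parameter $p$ if it can be solved in time $\Ostar(f(p))$ for a computable function $f$. Our parameter is $p=k-n$, the number of extra diagonals that a solution may use. We call it the \emph{budget}.

\section{The algorithm and its analysis}\label{sec:algorithm}

\subsection{The basic ideas}

The algorithm keeps a collection of prime pairs. It repeatedly takes a step on one of them and replaces that pair by the prime lunes of the step. Each step costs one unit of the budget. All other flips occur in trivial lunes and require no search.

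To find good steps, we keep on each initial face a list of diagonals that may be flipped next. We branch on a listed diagonal by either flipping it or deleting it from the list. Only the new faces of a step receive new entries. There are two obstacles to making this efficient.

First, the lists initially hold up to $n$ diagonals, and this alone would cost a factor exponential in $n$. We cancel this factor by giving each heavy vertex a credit. The credit must be repaid when the vertex becomes light. This is possible because diagonals at a light vertex are never listed: Lemmas~\ref{lem:pure} and~\ref{lem:mixed} handle them instead. For a mixed vertex, we either create the short axis at once or record that the long axis is required. One record serves all mixed vertices with the same long axis.

Second, a step may list the four diagonals around its quadrilateral. We lower this number on average by remembering the edges seen so far. By Lemma~\ref{lem:k5}, a diagonal that has just been created cannot be flipped again after only one neighboring flip. We account for this saving by a second credit.

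\subsection{The algorithm}

\begin{definition}
A \emph{piece} is a prime pair $I$ together with
\begin{itemize}[nosep]
\item a graph $H\supseteq S(I)$, the \emph{history};
\item a set $R$ of \emph{required} non-edges, each the long axis of some mixed vertex;
\item for each initial face $\Delta$, a list $L(\Delta)$ of heavy initial diagonals on $\Delta$.
\end{itemize}
A mixed vertex is \emph{settled} if its long axis is in $R$. A non-edge $r$ of $S(I)$ is \emph{excluded} if $r\in H$ or if $H+r$ contains a $K_5$. It is \emph{blocked} if it has a settled endpoint or is the short axis of a settled vertex. A step is \emph{allowed} if the diagonal that it creates is neither excluded nor blocked. An initial diagonal $e$ is \emph{fresh} if $e^*\in H$. The piece is \emph{dead} if both axes of some light vertex are excluded.
\end{definition}

If a fresh diagonal has a light endpoint $v$, then one axis of $v$ is in $H$, and the other would complete a $K_5$ on $v$ and its neighbors. So \emph{in a piece that is not dead, every fresh diagonal is heavy.}

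To \emph{take} an allowed step on a piece $I$ is to lower the budget by one and to replace $I$ by the prime lunes of the step. Each prime lune $J$ becomes a piece as follows.
\begin{itemize}
\item Its history is $H+st$. Its required non-edges are the members of $R\setminus\{st\}$ with both endpoints in $J$.
\item Each old initial face keeps those entries of its list that are heavy initial diagonals of $J$.
\item Each heavy initial diagonal $e'$ of $J$ that lies on a new face is entered in the list of one such face, unless $e'^*$ is excluded in $J$. The new faces have no other entries.
\end{itemize}

The algorithm also prunes by a weight. We fix the constants
\begin{gather*}
x=\tfrac27,\qquad \alpha=1+x=\tfrac97,\qquad \omega=1+2x=\tfrac{11}7,\qquad c=\frac{\alpha\omega}{x}=\tfrac{99}{14},\\
\beta=\frac\alpha\omega,\qquad \kappa=1-x,\qquad K=\frac{\alpha}{\omega^3}.
\end{gather*}
Note that $\beta,\kappa,K<1$ and $\omega\le\alpha^2$. Let $f(I)$ be the number of fresh diagonals of a piece $I$. Let $h(I)$ be its number of heavy vertices, except that $h(I)=2$ if $S(I)$ is the octahedron. We put $\Phi(I)=0$ if $I$ is dead, and otherwise
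\[
\Phi(I)=K\,\alpha^{-h(I)}\,\beta^{f(I)}\,\kappa^{|R|}\prod_{\Delta}\big(1+x|L(\Delta)|\big).
\]
The \emph{weight} of a collection $\X$ of pieces with budget $p$ is
\[
W(\X,p)=c^{\,p}\prod_{I\in\X}\Phi(I).
\]
We write $\ex(\X)=\sum_{I\in\X}\ex(I)$.

\begin{figure}[htbp]
\centering
\fbox{\begin{minipage}{0.94\textwidth}\small
\underline{\alg$(\T_{init},\T_{final},k)$}
\begin{enumerate}[nosep,start=0]
\item If $k\ge 2n$, return \emph{True}.
\item Cut the polygon along the common diagonals. Split the resulting pairs along separating triangles until all are trivial or prime. Let $\X$ be the collection of prime pairs.
\item Return \algp$(\X,k-n)$.
\end{enumerate}
\medskip
\underline{\algp$(\X,p)$}
\begin{enumerate}[nosep,start=0]
\item If $p<0$, return \emph{False}.
\item If some $I\in\X$ has a pure vertex $v$, branch on the two steps that flip a diagonal at $v$. In each branch, replace $I$ by the prime lunes and call \algp\ with budget $p-1$. Return \emph{True} if and only if one of the two calls does.
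\item Otherwise make each $I\in\X$ a piece: set $H=S(I)$ and $R=\emptyset$, and enter each heavy initial diagonal in the list of one of its faces. Return \algb$(\X,p)$.
\end{enumerate}
\end{minipage}}
\caption{The functions \alg\ and \algp.}\label{fig:main}
\end{figure}

\begin{figure}[htbp]
\centering
\fbox{\begin{minipage}{0.94\textwidth}\small
\underline{\algb$(\X,p)$}\\[1mm]
If $p<0$ or $W(\X,p)<1$, return \emph{False}. Otherwise, if $\X=\emptyset$, return \emph{True}.\\[1mm]
Choose any piece $I\in\X$ and form the children given by the first rule that applies. A child whose step is not allowed is omitted. Call \algb\ on each child, and return \emph{True} if and only if one of these calls does.
\begin{enumerate}[label=\textbf{Rule \arabic*.},leftmargin=*,itemsep=2pt]
\item $I$ is terminal. If $|R|\le 1$, there is one child: remove $I$ and lower $p$ by one. If $|R|>1$, there is no child.
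\item Some initial or final diagonal $e$ has $e^*\in R$. One child: take the step that flips $e$.
\item $I$ has a pure vertex $v$. Two children: take the step that flips one or the other diagonal at $v$.
\item $I$ has a mixed vertex $v$ that is not settled. Two children: take the step that flips the initial diagonal at $v$, or add the long axis of $v$ to $R$.
\item Some list $L(\Delta)$ has an entry $e$. Two children: take the step that flips $e$, or delete $e$ from $L(\Delta)$.
\item None of the above holds. There is no child.
\end{enumerate}
\end{minipage}}
\caption{The function \algb.}\label{fig:branch}
\end{figure}

The function \alg\ (Fig.~\ref{fig:main}) decomposes the input. The function \algp\ (Fig.~\ref{fig:main}) removes the pure vertices, which ensures that the main search starts with a small weight. The main search is \algb\ (Fig.~\ref{fig:branch}).

\subsection{Analysis of the algorithm}

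We first record two facts about the steps taken by \algb. The second shows that the lunes are indeed pieces. We then prove correctness and bound the weights.

\begin{claim}\label{cla:step}
Consider a step taken by \algb\ on a piece $I$.
\begin{enumerate}[(a),nosep]
\item If $m=2$, then the step is taken by Rule~5, and $s$ and $t$ are heavy in $I$. Consequently, every vertex that is heavy in a lune is heavy in $I$.
\item Each $r\in R\setminus\{st\}$ has both endpoints in exactly one lune. This lune is prime, and every mixed vertex of $I$ with long axis $r$ is a mixed vertex of this lune with the same axes.
\end{enumerate}
\end{claim}
\begin{proof}
(a) In Rules~2--4, $st$ is an axis of a light vertex. This vertex and its other two neighbors are common neighbors of $s$ and $t$, so $m\ge3$. In Rule~5, all light vertices are settled and $st$ is not blocked, so $s$ and $t$ are heavy. The last assertion follows from Lemma~\ref{lem:lunes}(d).

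(b) Let $v$ be a mixed vertex with long axis $r$. Since $v$ is settled and $st$ is not blocked, $v$ is neither $s$ nor $t$. Also $st$ is neither axis of $v$, so $v$ is not one of the $y_i$. Thus $v$ is an interior vertex of some $Q_i$ and keeps its four faces. The lune $J_i$ is prime and contains both endpoints of $r$. No other lune contains both, because the vertices shared by two lunes are pairwise adjacent in $S(\hat I)$.
\end{proof}

We call a piece \emph{valid} if it satisfies the following conditions.
\begin{enumerate}[(V1),nosep]
\item For every shortest path $F$, no extra diagonal of $F$ is in $H$, and $H\cup G(F)$ contains no $K_5$.
\item Every shortest path uses every member of $R$.
\item If $e$ is a heavy initial diagonal that is in no list, then no shortest path uses $e^*$.
\end{enumerate}
A call \algb$(\X,p)$ is \emph{valid} if all pieces in $\X$ are valid and $\ex(\X)\le p$. By Lemma~\ref{lem:k5}, the pieces formed by \algp\ are valid.

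\begin{lemma}\label{lem:valid}
Let $I$ be a valid piece.
\begin{enumerate}[(a),nosep]
\item $I$ is not dead, and every good step on $I$ is allowed.
\item If \algb\ takes a good step on $I$, then the resulting pieces are valid.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By (V1), no shortest path uses an excluded non-edge. By Lemmas~\ref{lem:pure} and~\ref{lem:mixed}, every light vertex has an axis that some shortest path uses. So $I$ is not dead.

Let $v$ be settled. Every shortest path uses its long axis by (V2). Hence none uses its short axis, since $v$ and its neighbors would then span a $K_5$. By Lemma~\ref{lem:mixed}(b), no good step creates a diagonal at $v$. Thus no good step creates a blocked non-edge.

(b) Let $J$ be a prime lune. Condition (V1) for $J$ follows from (V1) for $I$ and Lemma~\ref{lem:lunes}(b). The same lemma shows that an edge used by no shortest path of $I$ is used by no shortest path of $J$.

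Let $r$ be required in $J$. By Claim~\ref{cla:step}(b), it is the long axis of a mixed vertex of $J$ that was settled in $I$. No shortest path of $I$ uses the short axis of this vertex, so no shortest path of $J$ does. Lemma~\ref{lem:mixed}(b) now gives (V2).

Finally, let $e'$ be a heavy initial diagonal of $J$ that is in no list. If $e'$ lies on a new face, then $e'^*$ is excluded in $J$, and (V1) applies. Otherwise $e'$ has the same two faces in $I$ as in $J$, and it was heavy in $I$ by Claim~\ref{cla:step}(a). So it was in no list of $I$, and (V3) for $J$ follows from (V3) for $I$.
\end{proof}

\begin{lemma}\label{lem:correct}
(a) If \algb$(\X,p)$ returns \emph{True}, then $\ex(\X)\le p$. (b) For every valid call with $\X\ne\emptyset$, the rules give a valid child.
\end{lemma}
\begin{proof}
Part (a) follows by induction from Lemma~\ref{lem:lunes}(a) and the fact that terminal pairs have excess $1$.

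For (b), Lemmas~\ref{lem:lunes}(a) and~\ref{lem:valid} show that a good step is never omitted and leads to a valid child. We consider the rules in turn.
\begin{itemize}[nosep]
\item In Rule~1, a shortest path has exactly one extra diagonal. So $|R|\le1$ by (V2), and the child is valid.
\item The step of Rule~2 is good by (V2).
\item One of the steps of Rule~3 is good by Lemma~\ref{lem:pure}.
\item In Rule~4, the step is good if some shortest path uses the short axis of $v$. Otherwise the second child is valid by Lemma~\ref{lem:mixed}(b).
\item In Rule~5, the step is good if some shortest path uses $e^*$. Otherwise the second child is valid.
\end{itemize}
Suppose that Rule~6 is reached, and let $e$ be the first diagonal flipped on a shortest path. All lists are empty, so $e$ is not heavy by (V3). Hence $e$ is the initial diagonal at a settled vertex, and $e^*$ is the short axis of this vertex. This good step is not allowed, which contradicts Lemma~\ref{lem:valid}(a).
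\end{proof}

The next lemma is the main estimate. It bounds the effect of a step on the weight.

\begin{lemma}\label{lem:step}
Suppose that \algb\ takes a step that flips $e$ in a piece $I$. Let $\lambda$ be the product of the factors $1+x|L(\Delta)|$ over the two faces at $e$, with $\lambda=1$ if they are final. Then
\[
\prod_{J}\Phi(J)\le\frac{\Gamma}{\lambda}\,\Phi(I),\qquad\text{where}\quad
\Gamma=\begin{cases}\alpha\omega^2/\kappa&\text{in Rule~2,}\\ \alpha\omega^2&\text{in Rule~3,}\\ \alpha\omega&\text{in Rules~4 and~5,}\end{cases}
\]
and the product is over the prime lunes.
\end{lemma}
\begin{proof}
The piece $I$ is neither dead nor terminal. So it is not the octahedron, and the number $j$ of prime lunes is at least $1$. We may assume that no lune is dead.

\medskip\noindent\emph{Comparing the factors.}
The lists of old faces can only shrink, and the factor $\lambda$ disappears. By Claim~\ref{cla:step}(b), the total number of required non-edges drops by one in Rule~2. It is unchanged in the other rules, where $st\notin R$.

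Vertices and edges inside a region $Q_i$ with $J_i$ prime keep their degrees and faces. So they remain heavy or fresh if they were. The edge $e$ and the edges $y_iy_{i+1}$ of trivial lunes are not fresh in $I$, because $st\notin H$. If $y_i$ is in no prime lune, then it is light by Lemma~\ref{lem:lunes}(c), so $sy_i$ and $ty_i$ are not fresh. It remains to account for $s$, $t$, the edge $st$, and the vertices $y_i$ of prime lunes together with their edges to $s$ and $t$.

Let $h_0(I)$ and $h_0(J)$ be the numbers of heavy vertices among $s$ and $t$ in $I$ and in $J$, with $h_0(J)=2$ if $S(J)$ is the octahedron. Put $\tau(J)=\alpha$ if $st$ is listed in $J$, $\tau(J)=\beta$ if $st$ is fresh in $J$, and $\tau(J)=1$ otherwise. The first two cases exclude each other, and adding one entry to a list multiplies its factor by at most $\alpha$.

Now let $y$ be one of the two vertices $y_i,y_{i+1}$ of a prime lune $J=J_i$. Let $\ell$ be the number of edges among $sy$ and $ty$ that are entered in the list of the new face $sty$. Let $\delta=1$ if $y$ is light in $J$, and $\delta=0$ otherwise. Let $f_y$ be the number of edges among $sy$ and $ty$ that are fresh in $I$. We say that $y$ is \emph{shared} if it lies in two prime lunes. In that case $sty$ is initial in one of them and final in the other, by Lemma~\ref{lem:split}. Define
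\[
g(J,y)=\begin{cases}
(1+x\ell)\,\alpha^{\delta}\beta^{-f_y}&\text{if $y$ is not shared,}\\
(1+x\ell)\,\alpha^{\delta}&\text{if $y$ is shared and $sty$ is initial in $J$,}\\
\alpha^{\delta-1}\beta^{-f_y}&\text{if $y$ is shared and $sty$ is final in $J$.}
\end{cases}
\]
The vertex $y$ is heavy in $I$ by Lemma~\ref{lem:lunes}(c). It therefore contributes $\alpha^{-1}$ to $\Phi(I)$, and it contributes $\alpha^{\delta-1}$ to each prime lune containing it. Hence the product of $g(J,y)$ over these one or two lunes bounds the total change caused by $y$, $sy$, and $ty$. Writing $y$ and $y'$ for the two such vertices of $J$, we obtain
\begin{equation}\label{eq:ratio}
\lambda\,\frac{\prod_J\Phi(J)}{\Phi(I)}\le K^{j-1}\alpha^{h_0(I)}\prod_J\gamma(J),
\qquad \gamma(J)=\alpha^{-h_0(J)}\,\tau(J)\,g(J,y)\,g(J,y'),
\end{equation}
with an additional factor $1/\kappa$ on the right in Rule~2.

\medskip\noindent\emph{We have $g(J,y)\le\omega$.}
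Note that $\ell=0$ if $\delta=1$, and that $\beta^{-2}=\omega^2/\alpha^2\le\omega$. This settles the case of a shared vertex.

Suppose that $y$ is not shared and that $sy$ is fresh in $I$. Let $syq$ be the face of $I$ at $sy$ that belongs to $J$, and let $syq'$ be the other one. The face $syq'$ contains $e$ or belongs to a trivial lune, so $q'$ is adjacent to $t$. Also $qq'\in H$, since $sy$ is fresh. Thus all pairs among the five vertices $s,t,y,q,q'$, except possibly $tq$, are edges of $H+st$. In $J$ we have $(sy)^*=tq$, and so this non-edge is excluded. The same argument applies to $ty$.

If $\delta=0$, it follows that $\ell\le 2-f_y$. For $f_y=0,1,2$, the value $g(J,y)$ is then at most $\omega$, $\alpha/\beta=\omega$, and $\beta^{-2}$, respectively. If $\delta=1$, then $(sy)^*$ and $(ty)^*$ are the two axes of $y$ in $J$. Since $J$ is not dead, $f_y\le1$, and $g(J,y)\le\alpha/\beta=\omega$.

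\medskip\noindent\emph{We have $\gamma(J)\le\omega^2/\alpha$.}
This is immediate if $h_0(J)=2$. If $h_0(J)=1$, then $st$ is not heavy, so $\tau(J)\le1$, and the bound follows again.

Let $h_0(J)=0$. Then $m\ge3$ by Claim~\ref{cla:step}(a). The vertices $y$ and $y'$ are heavy in $J$, since $S(J)$ is not the octahedron. The lists of the new faces are empty, so $\gamma(J)\le\beta^{-f_y-f_{y'}}$. Suppose that all four edges of the cycle $syty'$ were initial diagonals of $I$. Since $st\notin\T$, the triangles $syy'$ and $tyy'$ would be faces of $I$. The region of $J$ has an interior vertex, so these two faces would make up the whole other side of the cycle, and we would have $m=2$. Hence $f_y+f_{y'}\le3$, and $\gamma(J)\le\omega^3/\alpha^3\le\omega^2/\alpha$.

\medskip\noindent\emph{Conclusion.}
By the choice of $K$, the right-hand side of~\eqref{eq:ratio} is at most
\begin{equation}\label{eq:general}
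K^{j-1}\alpha^2\,(\omega^2/\alpha)^j=\alpha\,\omega^{3-j}.
\end{equation}
This proves the lemma for Rules~2 and~3, and for Rules~4 and~5 when $j\ge2$. So let $j=1$, and let $J$ be the only prime lune.

In Rule~5, the edge $e=y_1y_m$ is heavy. So $J_1$ and $J_{m-1}$ are prime, and therefore $m=2$. The vertices $s$ and $t$ are heavy in both $I$ and $J$. Moreover $st$ is fresh in $J$, because $(st)^*=e\in H$. Thus~\eqref{eq:ratio} is at most $\beta\omega^2=\alpha\omega$.

In Rule~4, let $va$ and $vb$ be the initial and the final diagonal at $v$. We may number the $y_i$ so that $y_1=v$, $y_2=b$, and $y_m=a$, with $J_1$ trivial. The piece has no pure vertex, so $a$ and $b$ are heavy by Lemma~\ref{lem:mixed}(a). Hence $J_2$ and $J_{m-1}$ are prime, and therefore $m=3$. The vertices $s$ and $t$ have the same degrees in $J$ as in $I$, so $h_0(I)\le h_0(J)$. The non-edge $ab$ is excluded in $J$, as it completes a $K_5$ on $v,s,t,a,b$. So $\tau(J)\le1$. The edges $sb$ and $tb$ belong to $\T'$, so they are neither fresh nor listed, and $g(J,b)\le\alpha$. Thus~\eqref{eq:ratio} is again at most $\alpha\omega$.
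\end{proof}

\begin{lemma}\label{lem:weight}
The weights of the children of a call of \algb\ sum to at most the weight of the call.
\end{lemma}
\begin{proof}
We bound the ratio of this sum to the weight of the call, using Lemma~\ref{lem:step} and $\alpha\omega/c=x$.

In Rule~1, we have $h(I)\le2$ and $|R|\le1$. No edge of a terminal piece is heavy, so no diagonal is fresh. Hence $\Phi(I)\ge K\kappa/\alpha^2$, and the ratio is at most
\[
\frac{\alpha^2}{cK\kappa}=\frac{x\omega^2}{1-x}=\frac{242}{245}.
\]
In Rule~2, the ratio is at most $x\omega/\kappa=22/35$. In Rule~3, it is at most $2x\omega=44/49$. In Rule~4, it is at most $x+\kappa=1$. In Rule~5, let $\ell=|L(\Delta)|$. Then $\lambda\ge1+x\ell$, and the ratio is at most
\[
\frac{x}{1+x\ell}+\frac{1+x(\ell-1)}{1+x\ell}=1.\qedhere
\]
\end{proof}

The credits on the heavy vertices pay for the initial lists.

\begin{lemma}\label{lem:initial}
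Every piece $I$ formed by \algp\ has $\Phi(I)\le1$.
\end{lemma}
\begin{proof}
All light vertices of $I$ are mixed. By Lemma~\ref{lem:mixed}(a), no diagonal joins two of them. In particular, $S(I)$ is not the octahedron. Each of the $n(I)+3-h(I)$ light vertices lies on exactly one initial diagonal, and these diagonals are distinct. So there are exactly $h(I)-3$ heavy initial diagonals. Since $1+x\ell\le\alpha^\ell$ for every $\ell\in\mathbb N$, we get $\Phi(I)\le K\alpha^{-h(I)}\alpha^{h(I)-3}\le1$.
\end{proof}

We can now prove the main results.

\begin{theorem}\label{thm:main}
Let $n=|\T_{init}\setminus\T_{final}|$. The algorithm \alg$(\T_{init},\T_{final},k)$ returns \emph{True} if and only if $\dist(\T_{init},\T_{final})\le k$. For $k\ge n$, it runs in time $\Ostar((99/14)^{k-n})$ and uses polynomial space.
\end{theorem}
\begin{proof}
The distance is at most $2n$, so assume that $k<2n$. Along any branch of \algb, each child lowers the budget, adds a required non-edge, or deletes a list entry. The pieces have $\Oh(n)$ vertices in total, so the last two events occur $\Oh(n)$ times between changes of the budget. Thus every branch has length $\Oh(n^2)$, even if the test $W<1$ is ignored.

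We first prove correctness. Consider a valid call of \algb. By Lemma~\ref{lem:correct}(b), there is a branch of valid calls from it to a call with no pieces. This last call has budget $p'\ge0$ and weight $c^{p'}\ge1$. By Lemma~\ref{lem:weight}, the weights do not increase along the branch, so none of its calls is rejected by the test $W<1$. Hence a valid call returns \emph{True}. Together with Lemma~\ref{lem:correct}(a), this shows that a call \algb$(\X,p)$ made by \algp\ returns \emph{True} if and only if $\ex(\X)\le p$.

By Lemmas~\ref{lem:lunes}(a) and~\ref{lem:pure}, the same then holds for \algp$(\X,p)$. By Lemmas~\ref{lem:stt}(b) and~\ref{lem:split}, the collection formed by \alg\ satisfies $\dist(\T_{init},\T_{final})=n+\ex(\X)$. So the algorithm is correct.

We next bound the running time. A call of \algb\ made by \algp\ with budget $p$ has weight at most $c^p$, by Lemma~\ref{lem:initial}. By Lemma~\ref{lem:weight}, the weights on each level of its search tree sum to at most $c^p$. Only calls of weight at least $1$ have children, and each has at most two. The tree therefore has $\Oh(n^2c^p)$ nodes. Each node takes polynomial time, since the weights are rational numbers of polynomial length.

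There are at most $2^i$ calls of \algp\ with budget $k-n-i$. So the total time is
\[
\Ostar\Big(\sum_{i\ge0}2^i\,c^{\,k-n-i}\Big)=\Ostar(c^{\,k-n}).
\]
The recursion has polynomial depth and each call stores polynomially many bits, so the space is polynomial.
\end{proof}

\begin{theorem}\label{thm:k}
{\sc Convex Flip Distance} can be solved in time $\Ostar(2.66^k)$ using polynomial space, and in time $\Ostar(2.26^k)$ using exponential space.
\end{theorem}
\begin{proof}
We may assume that $n\le k<2n$. Then $k-n<k/2$, and $\sqrt{99/14}<2.66$ gives the first bound.

After cutting along the common diagonals, each part has at most $4^{n+1}$ triangulations. So breadth-first search finds the distance in time $\Ostar(4^n)$, as observed in~\cite{lx}. Run this search if $4^n<c^{k-n}$, and run \alg\ otherwise. Let $\theta=\ln4/(\ln4+\ln c)$, so that $c^\theta=4^{1-\theta}$. Then
\[
\min\{c^{\,k-n},4^n\}\le c^{\,\theta(k-n)}\,4^{(1-\theta)n}=(c^\theta)^k,
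\]
and $c^\theta<2.26$.
\end{proof}

\section{Concluding remarks}

We have shown that {\sc Convex Flip Distance} can be solved in polynomial space and in time single-exponential in the number of extra diagonals. As a consequence, the base of the running time in terms of $k$ drops from $3.82$ to $2.66$, or to $2.26$ with exponential space. The same bounds hold for the rotation distance between binary trees. They do not carry over to point sets, where Lemma~\ref{lem:stt} fails.

We do not claim that these bases are optimal, and we have not reached time $\Ostar(2^k)$. With weights of the form used here, our estimate for Rule~5 alone requires $c\ge(1+x)(1+2x)/x\ge(1+\sqrt2)^2$. Tuning the constants therefore cannot bring the polynomial-space base below $1+\sqrt2$.

The main question that we leave open is whether the problem can be solved in time $\Ostar(2^{o(k)})$. By Theorem~\ref{thm:main}, only instances with $k-n=\Omega(n)$ stand in the way. Lemma~\ref{lem:split} divides an instance along a cycle of length three, and a comparable statement for longer cycles would bring planar separators into play. We have neither such a statement nor a lower bound that excludes subexponential time.

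\end{document}
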